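\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}

\title{{\bf Almost-Optimal Deterministic Treasure Hunt:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 0.1in
\parindent 0in
\maketitle

\begin{abstract}
In the treasure hunt problem, an agent starts at a node $s$ of an unknown connected
graph and walks until it reaches a hidden target, paying one unit per edge traversal.
Write $e(d)$ for the number of edges having an endpoint at distance less than $d$ from
$s$. Bouchard, Dieudonn\'e, Labourel and Pelc proved that a deterministic agent can
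find a target within an unknown distance $d$ at cost $\bigO(e(d)\log d)$, even when it
is limited by a fuel tank or by a rope. This disproved a conjecture of Awerbuch,
Betke, Rivest and Singh.

We give a short and self-contained proof of this theorem, in all three models. The
original proof maintains a forest of depth-limited search trees, which must be
repeatedly pruned and merged. We limit each depth-first search by its number of edges
instead, and no maintenance is needed. The search for the unknown distance is then
analyzed through a single inequality.

\medskip
{\bf keywords:} treasure hunt, graph exploration, mobile agent
\end{abstract}

\section{Introduction}

\subsection{The background}

Breadth-first search finds a target in a graph without examining anything that lies
farther away than the target. A robot cannot use it efficiently, since it has to walk
between the nodes that it examines: on a line, it needs a quadratic number of steps.
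Depth-first search wastes little on walking, but it may get lost in a huge region
beyond the target. The question in {\em treasure hunt} is how far a walking agent can
combine the advantages of the two.

\subsection{The models and the problem}

We use the models of \cite{BDLP}. The graph $\mathcal{G}$ is simple, undirected and
connected. It may be infinite, but its degrees are finite. Nodes carry distinct
labels, and the edges at each node are distinguished by port numbers. The agent is
deterministic, has unbounded memory, and starts at a node $s$ with no information
about $\mathcal{G}$ or about the treasure. It sees the label and the degree of the
node it occupies.\footnote{If the label of $s$ is not shown at the start, one move and
its reversal reveal it.} In one {\em move}, it chooses a port, crosses the
corresponding edge and learns the port of arrival. It stops on reaching the node that
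holds the treasure, and the {\em cost} is the number of moves made until then.

The {\em depth} of a node is its distance from $s$, and $r\leq\infty$ is the supremum
of all depths. For an integer $j\geq 0$, let $E(j)$ be the finite set of edges having
an endpoint of depth less than $j$, and let $e(j)=|E(j)|$. The function $e$ is
non-decreasing, and $e(j)\geq j$ for $j\leq r$. Throughout, $d$ is an integer with
$1<d\leq r$ such that the treasure has depth at most $d$. The agent knows neither $d$
nor $r$.

So far we have described the {\em unrestricted} model. The other two models concern
finite graphs and involve a constant $\alpha>0$ known to the agent.
\begin{itemize}
\item In the {\em fuel-restricted} model \cite{ABRS}, each move burns one unit of
fuel. The agent can refuel only at $s$. It chooses the amount, but the tank must never
hold more than $2(1+\alpha)r$ units.
\item In the {\em rope-restricted} model \cite{DKK}, the agent is tied to $s$ by a
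rope, which behaves as a stack of edges. A forward move pushes the crossed edge, and a
backward move retraces the top edge and pops it. The height of the stack must never
exceed $(1+\alpha)r$.
\end{itemize}

Awerbuch, Betke, Rivest and Singh \cite{ABRS} conjectured that, in the fuel-restricted
model, no algorithm has a cost nearly linear in $e(d)$.

\subsection{Our results}

Bouchard, Dieudonn\'e, Labourel and Pelc \cite{BDLP} disproved the conjecture by
achieving cost $\bigO(e(d)\log d)$ in each of the three models. We give a new proof of
their result, with the same hypotheses and the same bound: Theorem~\ref{th:main}
covers the unrestricted model and Theorem~\ref{th:restricted} the other two. No
earlier result is used.

The proof is simpler than the original one in three respects (comparisons refer to the
arXiv version of \cite{BDLP}).
\begin{itemize}
\item The most demanding part of \cite{BDLP}, its Lemma~5.3, enlarges an explored ball
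at linear cost. It relies on a forest that is pruned to keep its trees shallow and
merged to keep them disjoint, and whose trees must be shown to stay large. We replace
these trees by {\em probes}, which are depth-first searches cut off after $k$ edges.
A probe is never modified once built, and probes may share nodes. This is the main new
point.
\item In \cite{BDLP} the phases are of four types, whose costs are summed separately,
and the length of a phase is bounded by a case analysis. Our phases are all alike, and
their correctness comes from the invariant~(\ref{eq:inv}).
\item Both restrictions are handled by one simulation, which needs no separate
treatment of small radii.
\end{itemize}

\subsection{Related work}

The first guarantees for this problem were stated in terms of a ball larger than the
one containing the treasure. Its radius is $d+o(d)$ in \cite{ABRS}, and $(1+\alpha)d$
in the work of Duncan, Kobourov and Kumar \cite{DKK}. Such a ball may have arbitrarily
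many more than $e(d)$ edges. The bound $\bigO(e(d)\log d)$ is due to \cite{BDLP},
where it is also observed that cost $\Omega(e(d))$ is unavoidable on some graphs. We
know of no other proof of the upper bound. For lower bounds on the related task of
exploring a whole graph under distance or fuel constraints, see \cite{DDL}.

Several of our ingredients are borrowed. From \cite{BDLP} we keep the overall plan:
walk around the explored ball, enlarge it by local excursions, and retry with a
smaller increment when a budget runs out. Paying for an excursion with the edges of a
subgraph that is then retired is the amortization of \cite{DKK}, also used in
\cite{BDLP}. Our schedule doubles a budget and, for each budget, searches for the
radius first with growing and then with shrinking steps. It follows the iterative
budgeted exponential search of Helmert, Lattimore, Lelis, Orseau and Sturtevant
\cite{HLLOS}, which builds on \cite{BY} and counts node expansions rather than moves.
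Finally, cutting a walk into round trips from $s$ goes back at least to \cite{ABRS},
and skipping moves along known edges appears in one case of the corresponding argument
of \cite{BDLP}.

\section{Preliminaries}\label{sec:prelim}

We assume that the treasure is not at $s$, as otherwise the cost is $0$. Any choice
left open by our procedures is made by a fixed deterministic rule.

An edge is {\em known} once the agent has crossed it, and a path is known if all its
edges are. For a finite connected graph $H$, we write $|H|$ for its number of edges.
A {\em tour} of $H$ from a node $u$ is the walk around a spanning tree of $H$ that
starts and ends at $u$. It visits all nodes of $H$ in at most $2|H|$ moves.

We say that {\em radius $f$ is explored} if all edges of $E(f)$ are known. In that
case, every shortest path from $s$ to a node of depth at most $f$ is known. This has
two consequences. First, the agent can compute a shortest-path tree $T_f$, rooted at
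$s$, whose nodes are exactly those of depth at most $f$; note that $|T_f|\leq e(f)$.
Second, if the treasure has not been found, then $f<d$.

The agent will {\em mark} some known edges in its memory. A node is {\em open} if it
has an unmarked incident edge in $\mathcal{G}$, and {\em closed} otherwise. Since the
agent sees degrees, it can tell which of the visited nodes are open.

\section{Intuition}

Suppose that radius $f$ is explored, and that the agent wants to extend it by about
$k$ at linear cost, without going more than $\bigO(k)$ levels deeper. It makes a tour
of $T_f$ and, from each node, makes excursions to the open nodes within distance $k$.
The danger is that it may repeatedly walk $k$ steps to gain a single edge.

To prevent this, the agent marks edges by depth-first searches that stop after $k$
edges. A search that ends earlier has closed all its nodes, so it never calls for an
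excursion. A search that reaches the limit leaves a connected graph with exactly $k$
edges. This graph has diameter at most $k$, so one excursion can close all its nodes
without straying far. It also has enough edges to pay for that excursion, which is the
only one it will ever need.

The resulting procedure, called a {\em sweep}, costs $\bigO(e(d))$ whenever $f+3k<d$.
Hence, if a sweep exceeds a large enough budget, then $d\leq f+3k$. The agent can then
halve $k$, and three more sweeps restore this inequality. When $k$ reaches $0$, it
reads $d\leq f$, so the treasure has been found. A large enough budget is obtained by
doubling.

\section{Algorithm}

Algorithm~\ref{alg:hunt} takes a constant $0<\eps\leq 1$. In the unrestricted model,
$\eps=1$ will do. Its variables are an explored radius $f$, a step $k$ and a budget
$m$. An iteration of its outer loop is called a {\em phase}.

To make an {\em attempt}, the agent runs ${\tt Sweep}(f,k)$ from $s$, with the current
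values of the variables. If the sweep ends within $m$ moves, the attempt
{\em succeeds} and the agent sets $f:=f+k+1$. Otherwise the attempt {\em fails}: the
agent abandons the sweep after $m$ moves, retraces them back to $s$, and leaves $f$
unchanged. Thus an attempt costs at most $2m$.

\begin{algorithm}[H]
\caption{${\tt TreasureHunt}(\eps)$\label{alg:hunt}}
$f:=0$\;
\For{$m=1,2,4,8,\dots$}{
  \Repeat{the attempt fails}{
    $k:=\lfloor\eps f\rfloor$; make an attempt\;
  }
  \While{$k>0$}{
    $k:=\lfloor k/2\rfloor$; make three attempts, one after the other\;
  }
}
\end{algorithm}

A sweep starts with no marks, and it marks edges only through procedure {\tt Close}.
In particular, a closed node stays closed until the sweep ends. An iteration of the
while loop below is called an {\em excursion}.

\begin{algorithm}[H]
\caption{${\tt Sweep}(f,k)$\label{alg:sweep}}
Erase all marks and forget all probes\;
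\ForEach{node $v$ occupied while making a tour of $T_f$ from $s$}{
  ${\tt Close}(k)$\;
  \While{some path of at most $k$ marked edges leads from $v$ to an open node $u$}{
    $P:=$ a probe containing $u$\;
    Follow the path to $u$\;
    Make a tour of $P$ from $u$, executing ${\tt Close}(k)$ at each node\;
    Follow the path back to $v$\;
  }
}
\end{algorithm}

Procedure {\tt Close} takes the unmarked edges at the current node one by one, and
grows a probe from the far end of each.

\begin{algorithm}[H]
\caption{${\tt Close}(k)$\label{alg:close}}
\While{the current node is open}{
  Cross an unmarked edge $a$ and mark it\;
  $P:=$ a new graph consisting of the current node alone\;
  ${\tt Grow}(P,k)$\;
  Record $P$ as a probe, and cross $a$ back\;
}
\end{algorithm}

Procedure {\tt Grow} is a depth-first search on unmarked edges. It recurses at every
node it enters, whether or not that node was seen before. The recursive calls all
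extend the same graph $P$.

\begin{algorithm}[H]
\caption{${\tt Grow}(P,k)$\label{alg:grow}}
\While{the current node is open and $|P|<k$}{
  Cross an unmarked edge $a$, mark it, and add it to $P$ with its endpoints\;
  ${\tt Grow}(P,k)$\;
  Cross $a$ back\;
}
\end{algorithm}

\section{Correctness and complexity analysis}

The first two lemmas describe executions that are interrupted neither by the budget
nor by the treasure. An interrupted execution is a prefix of such an execution.

\begin{lemma}\label{lem:close}
Let $k\geq0$. An execution of ${\tt Close}(k)$ from a node $w$ ends at $w$, leaves $w$
closed, and makes two moves per edge that it marks. Moreover:
\begin{enumerate}
\item[(a)] each edge that it marks is taken from a node joined to $w$ by a known path
of length at most $k$;
\item[(b)] each endpoint of such an edge is $w$ or belongs to a probe;
\item[(c)] each probe that it records is connected, and has exactly $k$ edges or only
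closed nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
The loop of {\tt Close} runs at most $\deg(w)$ times, and each iteration marks at most
$k+1$ edges. The only moves are the crossings that mark an edge and their reversals,
in stack order. This gives the first sentence.

Consider one iteration. The graph $P$ is connected at all times and has at most $k$
edges. The first marked edge goes from $w$ to a node of $P$. Every later one is added
to $P$, and is taken from a node of $P$ at a time when $|P|\leq k-1$. That node is
joined to $w$ by a known path of length at most $1+(k-1)$. This proves (a) and (b).

Every node of $P$ is the starting node of a call to {\tt Grow}. If $P$ ends up with
fewer than $k$ edges, the loop of that call can only have stopped because the node was
closed. This proves (c).
\end{proof}

\begin{lemma}\label{lem:sweep}
Suppose that radius $f$ is explored, and let $k\geq0$. The execution of
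${\tt Sweep}(f,k)$ from $s$ is well defined and has the following properties.
\begin{enumerate}
\item[(i)] Each edge that it marks is taken from a node joined to $s$ by a known path
of length at most $f+3k$. All its other moves follow known edges.
\item[(ii)] It ends at $s$ after at most $8e(f+3k+1)$ moves.
\item[(iii)] When it ends, radius $f+k+1$ is explored.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start of an excursion, $v$ is closed and $u$ is open. Hence $u\neq v$, and $u$
is an endpoint of a marked edge. The call to {\tt Close} that marked this edge closed
its own starting node, so $u$ belongs to a probe by Lemma~\ref{lem:close}(b). Thus $P$
can be chosen, and $|P|=k$ by Lemma~\ref{lem:close}(c).

(i) Procedure {\tt Close} is called at a node $v$ of $T_f$, or at a node $w$ of the
probe $P$ of an excursion. There are known paths of length at most $f$ from $s$ to
$v$, at most $k$ from $v$ to $u$, and at most $|P|=k$ from $u$ to $w$.
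Lemma~\ref{lem:close}(a) adds at most $k$ more. The moves that mark nothing follow
edges of $T_f$ or marked edges.

(ii) By (i), the number $\mu$ of marked edges is at most $e(f+3k+1)$. The probe of an
excursion contains an open node before the excursion and none after it, so no probe is
chosen twice. There are at most $\mu$ probes, so the sweep ends, and it does so at
$s$.

The tour of $T_f$ takes at most $2e(f)$ moves, and the calls to {\tt Close} take
$2\mu$ moves in all. Apart from these calls, an excursion takes at most
$k+2k+k=4|P|$ moves. Probes are edge-disjoint, because an edge enters a probe only at
the moment it is marked. Hence the excursions contribute at most $4\mu$ moves, and the
total is at most $2e(f)+6\mu\leq 8e(f+3k+1)$.

(iii) Let $y$ be a node of depth at most $f+k$. Take a path of length at most $k$ from
some node $v$ of $T_f$ to $y$. Suppose that $y$ is open when the while loop ends at
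$v$, and let $u$ be the first open node of the path at that time. Every edge of the
path before $u$ has a closed endpoint and is therefore marked. So the loop condition
holds, a contradiction. Hence all nodes of depth at most $f+k$ become closed, and all
edges of $E(f+k+1)$ are known.
\end{proof}

Radius $0$ is explored initially. By Lemma~\ref{lem:sweep} and induction, every
attempt of Algorithm~\ref{alg:hunt} starts at $s$ with radius $f$ explored. As the
treasure has not yet been found at that time, every attempt starts with $f<d$.

\begin{lemma}\label{lem:phase}
Every phase makes at most $N=5+\log_{1+\eps}d+3\log_2 d$ attempts. If a phase with
budget $m\geq 8e(d)$ is started, the treasure is found during this phase.
\end{lemma}

\begin{proof}
A success in the repeat loop replaces $f$ by
$f+\lfloor\eps f\rfloor+1\geq\max\{1,(1+\eps)f\}$. Since attempts start with $f<d$,
this loop makes at most $2+\log_{1+\eps}d$ attempts. The while loop starts with $k<d$,
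so it has at most $1+\log_2 d$ iterations of three attempts each. This proves the
first statement.

Now let $m\geq 8e(d)$, and suppose that the phase ends without finding the treasure.
If an attempt fails, then $8e(f+3k+1)>m\geq 8e(d)$ by Lemma~\ref{lem:sweep}(ii). Since
$e$ is non-decreasing, we get
\begin{equation}\label{eq:inv}
d\leq f+3k.
\end{equation}
In particular, (\ref{eq:inv}) holds when the repeat loop ends. We check that it is
preserved by an iteration of the while loop, in which $k$ is replaced by
$k'=\lfloor k/2\rfloor$. If one of the three attempts fails, then $d\leq f+3k'$ at
that moment, and this remains true because $f$ never decreases. If all three succeed,
then $f$ grows by $3(k'+1)$, so the right-hand side of (\ref{eq:inv}) changes by
\[
3(k'+1)-3(k-k')=3(2k'+1-k)\geq0 .
\]
Hence (\ref{eq:inv}) holds at the end of the phase, when $k=0$. So a radius $f\geq d$
is explored and the treasure has been found, a contradiction.
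\end{proof}

The result for the unrestricted model now follows by summing the budgets.

\begin{theorem}\label{th:main}
Suppose that the treasure is at distance at most $d$ from $s$, where $1<d\leq r$ and
both $d$ and $r$ are unknown. For every constant $0<\eps\leq1$, algorithm
${\tt TreasureHunt}(\eps)$ finds it at cost at most
\[
64\,e(d)\,\bigl(5+\log_{1+\eps}d+3\log_2 d\bigr)=\bigO(e(d)\log d).
\]
\end{theorem}

\begin{proof}
The smallest power of two that is at least $8e(d)$ is less than $16e(d)$. By
Lemma~\ref{lem:phase}, the treasure is found at the latest in the phase with this
budget. The budgets used thus sum to less than $32e(d)$, and a phase with budget $m$
costs at most $2mN$.
\end{proof}

\section{Treasure hunt with restrictions}

A {\em trip} consists of a walk from $s$, called its {\em outward part}, followed by
the same walk in reverse. If the outward part has $\ell$ moves, the trip needs $2\ell$
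units of fuel and a rope of length at most $\ell$, and it ends at $s$ with the rope
rewound. To satisfy both restrictions, it is therefore enough to carry out the search
by short trips whose lengths are known at departure.

\begin{theorem}\label{th:restricted}
Suppose that the treasure is at distance at most $d$ from $s$, where $1<d\leq r$ and
both $d$ and $r$ are unknown. For every constant $\alpha>0$, there is a deterministic
algorithm that finds it at cost $\bigO(e(d)\log d)$ in the rope-restricted and
fuel-restricted models. It uses a rope of length at most
$(1+\alpha)d\leq(1+\alpha)r$, and never holds more than
$2(1+\alpha)d\leq 2(1+\alpha)r$ units of fuel.
\end{theorem}

\begin{proof}
Let $\eps=\min\{1,\alpha/4\}$. The agent simulates a virtual agent that executes
${\tt TreasureHunt}(\eps)$, in such a way that both always know the same edges. As
long as the virtual agent follows known edges, the real agent stays at $s$ and
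computes the outcome of these moves from its memory.

Suppose that the virtual agent is about to take an unknown edge from a node $y$. Let
$f$ and $k$ be the current values of its variables, and set $b=\lfloor\eps f\rfloor+1$.
We have $f<d$. We also have $k\leq\eps f$, since $k$ is only ever set to
$\lfloor\eps f\rfloor$ or decreased, and $f$ never decreases. By
Lemma~\ref{lem:sweep}(i), a shortest known path from $s$ to $y$ has length
$p\leq(1+3\eps)f$.

The real agent now makes a trip. In the outward part, it follows this path to $y$ and
then physically performs the next $b$ moves of the virtual agent, whatever they are,
even if they extend into later attempts. It stops at once if it meets the treasure.
Otherwise it retraces its walk to $s$, and the simulation resumes after these $b$
moves. The length $\ell=p+b$ is known at departure, and
\[
\ell\leq(1+4\eps)f+1\leq(1+\alpha)(f+1)\leq(1+\alpha)d .
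\]
So the agent fills its tank to $2\ell$ units before leaving, and both restrictions are
met.

Every virtual move along an unknown edge is performed during a trip, including the
move that reaches the treasure. Hence the real agent finds the treasure.

It remains to bound the cost. Since $f<b/\eps$, a trip costs at most
$2\ell\leq(8+2/\eps)b$. Every trip but the last performs all its $b$ virtual moves,
and no virtual move belongs to two trips. The last trip ends in its outward part.
Thus, if $C$ is the cost of the virtual agent, the real cost is at most
\[
(8+2/\eps)\,C+(1+\alpha)d .
\]
This is $\bigO(e(d)\log d)$, by Theorem~\ref{th:main} and because $d\leq e(d)$.
\end{proof}

\section{Conclusion}

Cutting off depth-first searches by their number of edges gives a short proof of the
$\bigO(e(d)\log d)$ bound of \cite{BDLP}, with or without fuel and rope restrictions.
Sweeps have linear cost, and the restrictions lose only a constant factor, so the
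logarithm comes solely from the number of attempts in a phase. Whether it can be
removed was asked in \cite{BDLP}, and the present argument does not settle this.

\begin{thebibliography}{9}

\bibitem{ABRS}
B. Awerbuch, M. Betke, R.L. Rivest, M. Singh,
Piecemeal graph exploration by a mobile robot,
Information and Computation 152 (1999), 155--172.

\bibitem{BY}
J.L. Bentley, A.C.-C. Yao,
An almost optimal algorithm for unbounded searching,
Information Processing Letters 5 (1976), 82--87.

\bibitem{BDLP}
S. Bouchard, Y. Dieudonn\'e, A. Labourel, A. Pelc,
Almost-optimal deterministic treasure hunt in arbitrary graphs,
arXiv:2010.14916 (2020); Proc. ICALP 2021, 36:1--36:20.
Journal version: Almost-optimal deterministic treasure hunt in unweighted graphs,
ACM Transactions on Algorithms 19 (2023), 22:1--22:32.

\bibitem{DDL}
S. Devismes, Y. Dieudonn\'e, A. Labourel,
Graph exploration: the impact of a distance constraint,
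arXiv:2410.13386 (2024).

\bibitem{DKK}
C.A. Duncan, S.G. Kobourov, V.S.A. Kumar,
Optimal constrained graph exploration,
ACM Transactions on Algorithms 2 (2006), 380--402.

\bibitem{HLLOS}
M. Helmert, T. Lattimore, L.H.S. Lelis, L. Orseau, N.R. Sturtevant,
Iterative budgeted exponential search,
Proc. IJCAI 2019; arXiv:1907.13062.

\end{thebibliography}
\end{document}
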